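\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\result}[2]{\medskip\noindent{\bf #1:} {\em #2}\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Integrability and particle collisions in\\[2pt]
Calogero-Moser type systems\\[4pt] from Yang-Mills theory with point charges}
\end{center}
\begin{center}
Claude\\
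Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Yang-Mills theory on a cylinder with $m$ point charges reduces to a Sutherland
model with $m$ spins. Blom and Langmann solved this model under the assumption
that the particles do not collide. We prove that it is Liouville integrable for
every reductive gauge group, for arbitrary charges, and on every stratum of its
phase space. For compact groups we also prove superintegrability on every
stratum, and we remove the assumption: all solutions are real analytic for all
times. We determine exactly which charges exclude collisions. For ${\rm U}(N)$
the answer is an explicit inequality for their eigenvalues, and for simple
groups not of type $A$ there are no such charges.
\end{abstract}

\section{Introduction}

In \cite{BL1,BL2} Blom and Langmann placed $m$ static charges at points $x_j$
in Yang-Mills theory on a cylinder. They found that the theory describes $N$
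particles on a circle coupled to matrix valued spins $\rho_1,\dots,\rho_m$,
with constraints $\sum_j\rho_j^{aa}=0$ and Hamiltonian
\begin{equation}\label{BL}
\frac12\sum_{a}(p^a)^2+\frac1{8\pi^2}\sum_{j,k}\,{\sum_{a,b,n}}'\,
\frac{e^{in(x_j-x_k)}\rho_k^{ab}\rho_j^{ba}}{(n+g[q^a-q^b])^2}.
\end{equation}
Here $n$ runs over the integers, and the prime omits the terms with $a=b$,
$n=0$. Their main result (Result 4 in \cite{BL2}) gives the solution in terms
of the eigenvalues and eigenvectors of a product of matrix exponentials. It
holds only until two particles meet. They considered it plausible that this
never happens, and showed so for the spinless Sutherland models. They also gave
Lax pairs and conservation laws, but did not compare the number of the latter
with the dimension of phase space.

In this paper we settle both points, for general gauge groups.
\begin{itemize}
\item An explicit family of commuting polynomials has only isotropic level
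sets. The model is therefore Liouville integrable on every stratum, for complex
groups and all their real forms, with no condition on the charges (Result 1).
For compact groups it is also superintegrable on every stratum (Result 2).
\item For compact groups, which in \eqref{BL} means real positions and
Hermitian spins, the solution formula needs no hypothesis (Result 3).
\item Collisions do occur. We classify the charges that exclude them, and for
those charges we find the optimal lower bound on the repulsion (Results 4 and
5). Otherwise the colliding initial data still form a null set, unless the
particles are free (Result 6). For complex data no choice of charges excludes
collisions (Result 7).
\end{itemize}

The Sutherland model was derived by Hamiltonian reduction in \cite{KKS} and
from Yang-Mills theory in \cite{GN}, and its spin versions go back to
\cite{GH,Wo}. Finite dimensional derivations of \eqref{BL} were given by
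Polychronakos \cite{Po} and, for compact simple groups, by Feh\'er and Pusztai
\cite{FP}. The closest work on integrability is that of Reshetikhin
\cite{R1,R2}. He proved superintegrability for any $m$ on the largest stratum,
discussed a Liouville integrable case with rank one spins for ${\rm SL}_N$, and
left the smaller strata open. For $m=1$, Feh\'er and Fairon \cite{FF} treated
the principal orbit type. Chen, Jiang, Reshetikhin and Xiao \cite{CJRX} treated
the strata for ${\rm SU}(2)$ and ${\rm SU}(3)$, and Ma and Zhang \cite{MZ} those
for ${\rm SU}(N)$ over an open dense set of conserved spectra. The last two
papers also study global topological properties of the quotient maps. We do not
address these: for us integrability is a count of independent conservation
laws. That trajectories can leave the regular configurations was pointed out in
\cite{Ho} (see also \cite{AKLM}). We know of no earlier classification of the
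charges for which they do.

Our commuting polynomials are of the familiar Gaudin or argument shift type
\cite{MF}; what is new is their completeness in this generality. We obtain it
from an additivity property of the orbit forms along isospectral pencils. The
proof reduces a family of Lie algebra elements to a Borel subalgebra, an idea
which we take from the work of Faltings and Ginzburg on the global nilpotent
cone \cite{Fa,Gi}. For related results on ${\rm GL}_N$ Hitchin systems with
arbitrary residues, obtained with spectral curves, see \cite{LL}.

Section \ref{sec2} sets up the model, Section \ref{sec3} treats the
conservation laws, and Section \ref{sec4} the solutions and their collisions.
Sections \ref{sec3} and \ref{sec4} can be read independently. Two lemmas are
proved in the Appendix.

\medskip\noindent{\bf Notation.} $G$ is a connected complex reductive group, or
a connected real form of one. Its Lie algebra $\g$ carries a nondegenerate
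invariant symmetric form $\ip\cdot\cdot$, positive definite if $G$ is compact.
For matrices we take $\ip XY=-{\rm tr}\,XY$. The letter $f$ denotes an invariant
polynomial on $\g$. For complex or compact $G$ we fix a maximal torus $T$, with
Lie algebra $\ft$ of dimension $r$, and write $X=X_\ft+X^\perp$. We call
$S\in G$ {\em regular} if the fixed subalgebra of $\Ad_S$ is a Cartan
subalgebra. Equivalently $D(S)\ne0$, where $D(S)$ is the coefficient of $z^r$
in $\det(z+1-\Ad_S)$.

\section{Yang-Mills theory with point charges}\label{sec2}

This section contains standard material, in the form that we need later; compare
\cite{BL2,FP,R2}.

\subsection{Definition}

Let space be the circle $0\le y\le1$. Fix points
$0=y_0<y_1<\dots<y_m<y_{m+1}=1$, with $m\geq1$, and put $\Delta_j=y_{j+1}-y_j$.
Each charge $\rho_j$ lies in a fixed adjoint orbit $\cO_j\subset\g$. Gauss' law
and the energy are
\[
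\partial_yE+[A,E]=\sum_{j=1}^m\rho_j\,\delta(y-y_j),\qquad
H=\frac12\int_0^1\ip EE\,dy .
\]
In the diagonal Coulomb gauge, $A=q\in\ft$ is constant and
$p=\int_0^1E_\ft\,dy$. For ${\rm GL}_N$, Fourier expansion gives \eqref{BL}. Here
$y=(x+\pi)/2\pi$, our $q,p,\rho_j$ are $2\pi ig$ times those in \eqref{BL}, and
$H$ and the symplectic form are multiplied by $(2\pi g)^2$.

Put $S=e^q$ and $s_j=\Ad(e^{y_jq})\rho_j$. By Gauss' law $\Ad(e^{yq})E(y)$ has a
constant value $B_j$ on $(y_j,y_{j+1})$. The jumps and the periodicity of $E$
give
\begin{equation}\label{model}
B_j=B_0+s_1+\dots+s_j,\qquad \Phi:=B_m-\Ad_SB_0=0,\qquad
H=\frac12\sum_{j=0}^m\Delta_j\ip{B_j}{B_j}.
\end{equation}
We now allow any $S\in G$ and take \eqref{model} as the definition of the model
on
\[
\cM=G\times\g\times\cO_1\times\dots\times\cO_m\ni(S,B_0,s_1,\dots,s_m).
\]

Let $X$ be a $\g$-valued function, and let $v,w$ be tangent vectors with
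$v(X)=[\xi,X]$ and $w(X)=[\zeta,X]$. We define
\begin{equation}\label{Om}
\Omega(X)(v,w)=\ip X{[\xi,\zeta]}=\ip\xi{w(X)} .
\end{equation}
If $X$ takes values in one orbit, $\Omega(X)$ is the pullback of the
Kirillov-Kostant form. The symplectic form on $\cM$ is
\begin{equation}\label{om}
\omega=d\ip{B_0}{S^{-1}dS}+\sum_{j=1}^m\Omega(s_j),
\end{equation}
and Hamiltonian vector fields are defined by $\iota_{X_F}\omega=-dF$. The
function $\ip\xi{B_j}$ generates the flow
\begin{equation}\label{act}
S\to Se^{t\xi},\qquad X\to\Ad(e^{-t\xi})X\quad\text{for }X=B_0,s_1,\dots,s_j,
\end{equation}
which fixes the other spins. The function $\ip\xi\Phi$ generates conjugation of
all variables by $e^{-t\xi}$. These are the gauge transformations, and the
phase space is the quotient by them of $\cC=\Phi^{-1}(0)$. We assume that $\cC$
is not empty.

The quotient is singular in general. We call a submanifold $\cL\subset\cC$
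{\em invariant} if the Hamiltonian vector fields of all gauge invariant
polynomial functions are tangent to it. For complex $G$, examples are the smooth
locus of $\cC$, the smooth locus of its singular set, and so on. For compact
$G$, the points of $\cC$ with stabilizer in a given conjugacy class form
invariant submanifolds, and on these the kernel of $\omega$ is tangent to the
gauge orbits \cite{SL}. Their connected components, divided by $G$, are
symplectic manifolds called the {\em strata}.

\subsection{Gauges}

\subsubsection*{Weyl gauge}

This gauge corresponds to the flow of $H$ on $\cM$. By \eqref{act}, the flow of
$f(B_j)$ fixes $B_j,\dots,B_m$ and conjugates $B_0,\dots,B_{j-1}$. Hence these
flows commute. Applying them in the order $j=0,1,\dots,m$ gives the flow of $H$,
\begin{equation}\label{flow}
\begin{gathered}
S(t)=Sk_0(t),\qquad B_0(t)=\Ad_{k_0(t)}^{-1}B_0,\qquad
s_j(t)=\Ad_{k_j(t)}^{-1}s_j,\\
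k_j(t)=e^{t\Delta_jB_j}e^{t\Delta_{j+1}B_{j+1}}\cdots e^{t\Delta_mB_m},
\end{gathered}
\end{equation}
where variables without argument are initial values. Up to inversion and
conjugation, $S(t)$ is the matrix in Result 4 of \cite{BL2}. Its velocity is
$S^{-1}\dot S=\bar B:=\sum_j\Delta_jB_j$.

\subsubsection*{Diagonal Coulomb gauge}

Let $G$ be complex or compact, and write $\sigma=s_1+\dots+s_m$. Let $\cN$ be
the space of all $(q,P,s)$ with $q,P\in\ft$, $e^q$ regular, and
$s\in\prod_j\cO_j$. We map $\cN$ to $\cM$ by
\[
S=e^q,\qquad B_0=P+(\Ad_S-1)^{-1}\sigma^\perp .
\]
The image is the set where $S\in T$ is regular and $\Phi^\perp=0$. On it
$\Phi=\sigma_\ft$, so what remains of Gauss' law is the condition
\[
s\in Z:=\{s\in\textstyle\prod_j\cO_j:\ \sigma_\ft=0\}.
\]
The form \eqref{om} makes $q,P$ canonical variables which commute with the
spins. The variables $q$, $p=P-\sum_jy_j(s_j)_\ft$ and $\rho_j$ arise from
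$q,P,s_j$ by the time one flow of $\sum_jy_j\ip q{s_j}$. So they have the same
brackets, and $H|_\cN$ is the particle model.\footnote{For $s\notin Z$, the
function $H|_\cN$ differs from the rescaled Hamiltonian \eqref{BL} by a term
$\ip{\sigma_\ft}F$, with $F\in\ft$ linear in $P$ and the $(s_j)_\ft$. This only
conjugates the spins of a solution by $\exp(\pm\int F\,dt)\in T$, a residual
gauge transformation, which is analytic in $t$ whenever the solution is.}

Let $F$ be a gauge invariant function, and consider a point of $\cN$ with
$s\in Z$. Since $S$ is regular, there is a unique $\xi\in\ft^\perp$ such that
\begin{equation}\label{red}
X_F+X_{\ip\xi\Phi}
\end{equation}
keeps $S$ in $T$. This vector annihilates $d\Phi$, so it is tangent to $\cN$.
As $\ip\xi\Phi$ vanishes on $\cN$, it is the Hamiltonian vector of $F|_\cN$. In
particular, restriction to $\cN$ preserves the brackets of gauge invariant
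functions at points with $s\in Z$.

\section{Conservation laws}\label{sec3}

We show that the model has enough conservation laws on every stratum. A
{\em generic} point of a manifold will mean a point near which the maps and
forms under discussion have constant rank. Such points form an open dense set.

\medskip\noindent{\bf Three identities.} Let $k$ be a $G$-valued function and
$u$ a $\g$-valued one. We have $d(\Ad_ku)=\Ad_k(du+[k^{-1}dk,u])$. Inserting this
in \eqref{Om} and using the Maurer-Cartan equation, we get
\begin{equation}\label{id1}
\Omega(\Ad_ku)=\Omega(u)-d\ip u{k^{-1}dk}
\end{equation}
on any two vectors for which $\Omega(u)$ is defined.

Next let $v,w$ be tangent to $\cC$, with $v(B_j),w(B_j)\in[\g,B_j]$ for all $j$.
By \eqref{id1} and Gauss' law, the first term of \eqref{om} equals
$\Omega(B_0)-\Omega(B_m)$ on these vectors. Hence
\begin{equation}\label{id2}
\omega(v,w)=\sum_{j=1}^m
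\big[\Omega(B_{j-1})+\Omega(s_j)-\Omega(B_j)\big](v,w).
\end{equation}

The third identity is the main step. It is proved in Appendix \ref{appA}.

\result{Lemma 1}{Let $G$ be complex and $Y$ a smooth irreducible variety. Let
$X,X':Y\to\g$ be morphisms such that $f(X+zX')$ is constant on $Y$ for every
$f$ and every $z\in\C$. Then there is a dense Zariski open subset of $Y$ on
which each of $X$, $X'$ and $X+X'$ takes values in one orbit and
\begin{equation}\label{id3}
\Omega(X+X')=\Omega(X)+\Omega(X').
\end{equation}}

\subsection{Liouville integrability}

Let $\cI$ be the family of the coefficients of the polynomials
\begin{equation}\label{I}
z\mapsto f(B_{j-1}+zs_j),\qquad j=1,\dots,m,
\end{equation}
where $f$ runs over generators of the invariants. For ${\rm GL}_N$ these are
${\rm tr}(B_{j-1}+zs_j)^n$ with $n\le N$. Taking $z=0$ and $z=1$ shows that $H$
is a function of $\cI$.

The family is commutative. By \eqref{act}, an invariant function of the pair
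$(B_{j-1},s_j)$ commutes with all components of $B_{\ell-1}$ and $s_\ell$ for
$\ell>j$. For equal indices write $B=B_{j-1}$ and $s=s_j$, and let $\xi,\xi'$ be
the gradients of $f$ at $B+zs$ and of $f'$ at $B+z's$. The bracket of the two
functions is
\[
-\ip B{[\xi,\xi']}-zz'\ip s{[\xi,\xi']}.
\]
Since $[\xi,B+zs]=[\xi',B+z's]=0$, the element $[\xi,\xi']$ is orthogonal to
$B+zs$ and to $B+z's$. So the bracket vanishes for $z\ne z'$, and by continuity
also for $z=z'$.

Now let $G$ be complex, and let $Y$ be a smooth irreducible subvariety of a level
set of $\cI$ in $\cC$. Lemma 1 applies to each pair $(B_{j-1},s_j)$. Thus every
term in \eqref{id2} vanishes on a dense open subset of $Y$, and $\omega|_Y=0$.
The level set is a finite union of such subvarieties. If a real or complex
submanifold is contained in the level set, then a dense open part of it lies
locally in one of them. Hence the submanifold is isotropic. The same follows for
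a real form of $G$, because its space $\cM$ embeds in the complex one,
compatibly with $\omega$ and $\cI$.

Finally let $V$ be the tangent space of an invariant submanifold $\cL$ at a
generic point. Let $V_0$ be the kernel of $\omega|_V$, and let $U\subset V$ be
spanned by the Hamiltonian vectors of $\cI$. The kernel of $d\cI|_V$ is the
$\omega$-orthogonal complement $U^\omega$ of $U$ in $V$. It contains $U$ by
commutativity, so $U^\omega/V_0$ is coisotropic in $V/V_0$. It is also the
tangent space of a level set, so it is isotropic. Therefore $U^\omega/V_0$ is
Lagrangian. This proves

\result{Result 1}{Let $G$ be complex reductive or a real form, and let the
orbits $\cO_j$ be arbitrary. The functions \eqref{I} commute with each other
and with $H$, and all their level sets in $\cC$ are isotropic. At generic points
of any invariant submanifold, the number of independent ones is half the rank of
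$\omega$. In particular, for compact $G$ the model is Liouville integrable on
every stratum.}

\noindent{\em Remark:} Nothing is assumed about the $s_j$, the $B_j$ or $S$.
Nilpotent charges are included, and so are strata on which the $B_j$ are nowhere
regular.

\subsection{Superintegrability}

Let $G$ be compact. Let $\cH$ be the family of the functions $f(B_j)$. Let $\cJ$
be the family of the invariant polynomials in one pair $(B_{j-1},s_j)$, for
$j=1,\dots,m$. It contains $\cH$. The flow of $f(B_\ell)$ conjugates the pair
$(B_{j-1},s_j)$ if $\ell\ge j$, and fixes it if $\ell<j$. So $\cJ$ commutes with
$\cH$, and on the tangent space of a stratum we have
\[
(\ker d\cH)^\omega\subset\ker d\cJ .
\]

At a generic point the opposite inclusion holds as well. Take $v\in\ker d\cJ$
and $w\in\ker d\cH$, lifted to $\cC$. They are tangent to curves on which $\cJ$,
respectively $\cH$, is constant. Invariant polynomials separate the orbits of a
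compact group. Hence $w(B_j)\in[\g,B_j]$, and there are $\xi_j\in\g$ with
\[
v(X)=[\xi_j,X]\qquad\text{for }X=B_{j-1},\ s_j,\ B_j .
\]
By \eqref{Om}, the $j$-th term of \eqref{id2} is
$\ip{\xi_j}{w(B_{j-1}+s_j-B_j)}=0$. Thus $\omega(v,w)=0$, and
$\ker d\cJ=(\ker d\cH)^\omega$. Comparing dimensions gives

\result{Result 2}{Let $G$ be compact and the orbits arbitrary. At generic points
of every stratum,
\[
{\rm rank}\,d\cH+{\rm rank}\,d\cJ=\text{dimension of the stratum}.
\]
That is, the model is superintegrable on every stratum.}

\noindent Since $f(B_m)=f(B_0)$ on $\cC$, the rank of $d\cH$ is at most $mr$.

\section{Solutions and collisions}\label{sec4}

We now consider initial data in $\cN$ with $s\in Z$. A {\em collision} is a time
at which $S(t)$ is not regular. For ${\rm U}(N)$ this means that two particles
are at the same point of the circle. We call the model with given orbits
{\em collision-free} if no such initial data lead to a collision. Except in
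Section \ref{complex}, $G$ is compact.

\medskip\noindent{\bf The solution for all times.} The argument is a version of
Rellich's theorem on analytic families of Hermitian matrices \cite{Ka}. The
function $D(S(t))$ is real analytic and nonzero at $t=0$, so the collisions form
a discrete set. At all other times $\mathfrak c(t)=\ker(\Ad_{S(t)}-1)$ is a
Cartan subalgebra. Near a collision $t_0$, its Pl\"ucker coordinates can be taken
to be minors of an analytic matrix. After division by the highest common power
of $t-t_0$, they are analytic and do not all vanish at $t_0$. So
$\mathfrak c(t)$ extends to an analytic curve in the Grassmannian, defined on all
of $\R$.

The Cartan subalgebras form a compact analytic submanifold $G/N(T)$ of the
Grassmannian, and the curve stays in it. Hence the curve has a unique horizontal
lift $V:\R\to G$, which is analytic and satisfies
\[
V(0)=1,\qquad \Ad_{V(t)}\ft=\mathfrak c(t),\qquad V^{-1}\dot V\in\ft^\perp .
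\]
The element $V^{-1}SV$ centralizes $\ft$, so it lies in $T$. We can therefore
define analytic functions on $\R$, with the given initial values, by
\begin{equation}\label{sol}
\begin{gathered}
e^{q(t)}=V(t)^{-1}S(t)V(t),\\
s_j(t)=\Ad_{k_j(t)V(t)}^{-1}s_j,\qquad
P(t)=\big(\Ad_{k_0(t)V(t)}^{-1}B_0\big)_\ft .
\end{gathered}
\end{equation}
This is the curve \eqref{flow} conjugated by $V^{-1}$. Its velocity is
\eqref{red} with $F=H$ and $\xi=V^{-1}\dot V$. We have shown

\result{Result 3}{Let $G$ be compact. For all orbits and all initial data, the
solution of the particle model extends to a unique real analytic function on
$\R$, given by \eqref{flow} and \eqref{sol}. It satisfies the equations of motion
at all times outside the discrete set of collisions.}

\noindent At a collision the particles simply pass through each other. The
momenta and spins stay finite, and all conservation laws keep their values.

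\medskip\noindent{\bf A criterion for collisions.} For a root $\alpha$ let
$\g_\alpha\subset\g$ be the real root plane, and put $\fl_\alpha=\ft+\g_\alpha$.
We claim that
\begin{equation}\label{crit}
\text{collisions occur}\iff
(\cO_1+\dots+\cO_m)\cap\fl_\alpha^\perp\ne\emptyset\ \text{ for some root }\alpha.
\end{equation}
At a collision we may conjugate $S$ into $T$. Its fixed subalgebra then contains
some $\fl_\alpha$, and $\sigma=(\Ad_S-1)B_0$ is orthogonal to it.

Conversely, suppose that $\sigma\perp\fl_\alpha$. Choose $S\in T$ with fixed
subalgebra exactly $\fl_\alpha$. Then Gauss' law can be solved for $B_0$. After
adding an element of $\ft$ to $B_0$, we may assume that the component $b$ of
$\bar B$ in $\fl_\alpha$ is not central in $\fl_\alpha$. The map
$(\xi,\eta)\mapsto e^\xi Se^\eta e^{-\xi}$, with $\xi\perp\fl_\alpha$ and
$\eta\in\fl_\alpha$, is a local diffeomorphism at $(0,0)$. So $S(t)$ is
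conjugate to $Se^{\eta(t)}$ with $\eta(t)=tb+O(t^2)\in\fl_\alpha$, and this is
regular for small $t\neq0$. Starting at a small negative time, we obtain a
solution with a collision. This proves \eqref{crit}.

\subsection{Example 1: ${\rm U}(N)$}

Let $N\geq2$, and let $\lambda^{(j)}_1\ge\dots\ge\lambda^{(j)}_N$ be the
eigenvalues of $-is_j$. The sum of all of them is zero. We define
\begin{equation}\label{delta}
\delta=\max_{1\le\ell\le m}\max\Big\{
-\lambda_2^{(\ell)}-\sum_{j\ne\ell}\lambda_1^{(j)},\ \
\lambda_{N-1}^{(\ell)}+\sum_{j\ne\ell}\lambda_N^{(j)}\Big\}.
\end{equation}
Let $\cX$ be the set of sums $X=X_1+\dots+X_m$ of Hermitian matrices with these
spectra. It is connected and invariant under conjugation, and its elements are
traceless.

By \eqref{crit}, collisions occur if and only if some $X\in\cX$ has zero
diagonal and $X^{12}=0$. A traceless Hermitian matrix has zero diagonal in some
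orthonormal basis. So it is equivalent to ask that some $X\in\cX$ vanish, as a
Hermitian form, on a plane in $\C^N$. In terms of the decreasingly ordered
eigenvalues this says
\begin{equation}\label{sig}
\lambda_2(X)\ge0\ge\lambda_{N-1}(X).
\end{equation}

We use one special sum. Let the top two eigenvectors of every $X_j$ span the same
plane. On this plane $X_j$ is
$a_j=\frac12(\lambda_1^{(j)}+\lambda_2^{(j)})$ plus a traceless part. The latter
is an arbitrary vector in $\R^3$ of length
$r_j=\frac12(\lambda_1^{(j)}-\lambda_2^{(j)})$. The sum of these vectors can be
given the length $\max\{0,\max_\ell(r_\ell-\sum_{j\ne\ell}r_j)\}$. This produces
$X_+\in\cX$ with
\begin{equation}\label{Xplus}
\lambda_2(X_+)\ge\min\Big\{\sum_ja_j,\ \min_\ell\Big(\lambda_2^{(\ell)}
+\sum_{j\ne\ell}\lambda_1^{(j)}\Big)\Big\}.
\end{equation}
Note that $\sum_ja_j\ge\sum_j{\rm tr}X_j/N=0$.

\medskip\noindent{\em The case $\delta\le0$.} By \eqref{Xplus},
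$\lambda_2(X_+)\ge0$. If $N=2$ this forces $X_+=0$, and \eqref{sig} holds. Let
$N\ge3$. The same construction with the lowest eigenvalues gives $X_-\in\cX$ with
$\lambda_{N-1}(X_-)\le0$. The closed sets $\{\lambda_2\ge0\}$ and
$\{\lambda_{N-1}\le0\}$ are therefore nonempty, and they cover $\cX$ because
$\lambda_2\ge\lambda_{N-1}$. Since $\cX$ is connected they intersect, so
collisions occur.

\medskip\noindent{\em The case $\delta>0$.} Replacing $X$ by $-X$ if necessary,
we may assume that the maximum in \eqref{delta} is attained by the first
expression. Weyl's inequality \cite{HJ} gives $\lambda_2(X)\le-\delta$ on all of
$\cX$, so there are no collisions. If $X\in\cX$ has zero diagonal, its principal
$2\times2$ submatrices have eigenvalues $\pm|X^{ab}|$. Cauchy interlacing then
gives $|X^{ab}|\ge\delta$ for all $a\ne b$. By Gauss' law,
\[
(\Ad_S-1)B_j=\sum_{\ell\le j}\Ad_Ss_\ell+\sum_{\ell>j}s_\ell ,
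\]
and for diagonal $S$ this is $i$ times an element of $\cX$ with zero diagonal.
Writing $q=i\,{\rm diag}(\theta^1,\dots,\theta^N)$, we find
\[
|B_j^{ab}|\ge\frac{\delta}{2\,|\sin\frac12(\theta^a-\theta^b)|}
\qquad\text{for all }j\text{ and }a\neq b.
\]
We insert this in \eqref{model}. For the diagonal parts we use $p=\bar B_\ft$ and
convexity. The outcome is the bound \eqref{bound} below.

The constant is sharp. By \eqref{Xplus}, $\lambda_2(X_+)=-\delta$, and then
$\lambda_1(X_+)\ge\delta$ because the trace is zero. Take an eigenvector for
$-\delta$, and a unit vector orthogonal to it on which the form $X_+$ has the
value $\delta$. On their span the form has eigenvalues $\pm\delta$, and on the
orthogonal complement it is traceless. So a conjugate of $X_+$ has zero diagonal
and $|X^{12}|=\delta$. For the corresponding spins,
$H\sin^2\frac12(\theta^1-\theta^2)\to\delta^2/4$ as $\theta^1\to\theta^2$.
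Altogether we have

\result{Result 4}{The ${\rm U}(N)$ model is collision-free if and only if
$\delta>0$. In that case
\begin{equation}\label{bound}
H\ge\frac12\ip pp+\sum_{a<b}\frac{\delta^2}{4\sin^2\frac12(\theta^a-\theta^b)}
\end{equation}
on the whole phase space, and $\delta$ cannot be replaced by a larger number.}

\noindent{\em Remark:} For $m=1$ the condition says that the spin is
nondegenerate, with exactly one positive or exactly one negative eigenvalue. For
the spinless Sutherland model, \eqref{bound} is an equality. Collisions occur
already for $N=3$, $m=1$ and spectrum $(1,0,-1)$, and for $N=m=2$ with two spins
of equal length. So the expectation in \cite{BL2} fails in general.

\subsection{Example 2: Other compact groups}

We use a consequence of Kostant's convexity theorem \cite{Ko}: every adjoint
orbit of a compact semisimple group meets $\ft^\perp$.

Let $\g$ be simple and not of type $A$. Then some simple root $\alpha$ has a
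coefficient $n>1$ in the highest root. Following Borel and de Siebenthal
\cite{BdS}, consider the roots whose $\alpha$-coefficient is divisible by $n$.
They form a closed subsystem which does not contain $\alpha$. It has full rank,
since it contains the other simple roots and the highest root. Together with
$\ft$ it thus defines a semisimple subalgebra $\g'$ orthogonal to $\g_\alpha$.

Each $\cO_j$ meets $\ft\subset\g'$. Kostant's theorem for $\g'$ therefore gives
$s_j\in\cO_j\cap\g'\cap\ft^\perp$. Then $\sigma\perp\fl_\alpha$, and collisions
occur by \eqref{crit}. For general $\g$, the criterion \eqref{crit} can be tested
in each simple ideal separately, again by Kostant's theorem. This completes the
classification.

\result{Result 5}{Let $G$ be compact. The model is collision-free if and only if
every simple ideal of $\g$ is isomorphic to some $\mathfrak{su}(N)$ and the
components of the charges in that ideal satisfy $\delta>0$.}

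\subsection{Example 3: Generic initial data}

Let $\g$ be simple, and suppose that some orbit, say $\cO_1$, is not $\{0\}$. The
discussion applies to $\mathfrak u(N)$ as well, since the centre has no effect on
collisions. The set $Z$ is connected \cite{At}. By \cite[Theorem 5.9]{SL}, its
points with minimal stabilizer in $T$ form a connected manifold $Z^*$, which is
open and dense in $Z$. We need the following fact, proved in Appendix
\ref{appB}.

\result{Lemma 2}{Let $\g$ be compact and simple, $\cO\ne\{0\}$ an orbit, and
$\alpha$ a root. Then some element of $\cO\cap\ft^\perp$ has a nonzero component
in $\g_\alpha$.}

Choose $s_1$ as in the lemma and the other $s_j$ in $\ft^\perp$. After rotating
$s_1$ by $T$ if necessary, $\sigma$ has a nonzero component in $\g_\alpha$. By
analyticity on $Z^*$, the semialgebraic set
$Z_\alpha=\{s\in Z:\sigma\perp\g_\alpha\}$ is nowhere dense in $Z$. Hence
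$\dim Z_\alpha\le\dim Z-1$.

Let $\cD\subset\cC$ be the set of points such that $S\in T$ is not regular and
the component $b$ of $\bar B$ in the fixed subalgebra $\fl$ of $\Ad_S$ lies in
$\ft$. Every point of $\cC$ with non-regular $S$ is conjugate to a point of
$\cD$: first move $S$ into $T$, and then move $b$ into $\ft$ using $\exp\fl$.

A point of $\cD$ is determined by $(S,b,s)$. Indeed, Gauss' law fixes the part of
$B_0$ orthogonal to $\fl$, and $b$ fixes the rest. Moreover $S$ lies in a subset
of $T$ of dimension $r-1$, and $s$ lies in some $Z_\alpha$. So
\[
\dim\cD\le(r-1)+r+(\dim Z-1).
\]
The set $\cD$ is semialgebraic and $T$-invariant, and therefore
$\dim(G\cdot\cD)\le\dim G/T+\dim\cD$. The colliding data lie in the image of
$\R\times G\cdot\cD$ under the smooth flow \eqref{flow}. This image has Hausdorff
dimension at most
\[
\dim G/T+2r+\dim Z-1 .
\]
But the regular part of $\cC$ over $Z^*$ is locally
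$G/T\times\ft\times\ft\times Z^*$, whose dimension is larger by one. As the
colliding data form a $G$-invariant set, Fubini's theorem gives

\result{Result 6}{Let $\g$ be compact and simple, or $\g=\mathfrak u(N)$, and
suppose that not all charges are central. Then for almost all initial data
$(q,P,s)$ with $s\in Z^*$ there is no collision at any time.}

\noindent If all charges are central the particles are free, and almost every
solution has collisions.

\subsection{Example 4: Complex charges}\label{complex}

Result 4 of \cite{BL2} also allows complex data. Here our Result 3 is false. For
$N=2$ and $m=1$ a complex spin can make the potential attractive, and then energy
conservation forces $p\to\infty$ at a collision. We can still say how often
collisions happen.

Let $G$ be complex and not abelian. Fix $q$ with $e^q$ regular, and $s\in Z$. We
have $B_j=P+b_j$ with $b_j$ independent of $P$, and $D(S(t))$ is an entire
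function of $(t,P)$.

First take $P=RP_0$ with $P_0$ regular, and let $R\to\infty$. Then
$S(\tau/R)\to e^{q+\tau P_0}$ locally uniformly in $\tau\in\C$. The function
$D(e^{q+\tau P_0})$ has zeros and is not identically zero. By Hurwitz's theorem,
$D(S(t_0))=0$ for some complex $t_0$ when $R$ is large. For small $\epsilon>0$
the state at time $t_0-\epsilon$ is regular. Taken as initial datum, it has a
collision at the real time $\epsilon$.

Next fix a real $t\ne0$, and choose a regular $P_0$ with $e^{tP_0}=1$. Replace
$P$ by $P+nP_0$, where $n$ is a large integer. By first order perturbation
theory, $B_j$ is then conjugate to $P+nP_0+(b_j)_\ft+O(1/n)$ by an element
$1+O(1/n)$. The exponentials of real multiples of $P_0$ are bounded, so
\[
S(t)=\exp\Big(q+tP+t\sum_j\Delta_j(b_j)_\ft\Big)+O(1/n).
\]
For suitable $P$ the limit is regular. Thus, for each real $t$, the function
$D(S(t))$ does not vanish identically in $P$. Its zero set in $\R\times\ft$
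therefore has real codimension at least two, and it projects to a null set in
$\ft$. This gives

\result{Result 7}{Let $G$ be complex and not abelian, and $Z\neq\emptyset$. The
model is never collision-free. However, for any fixed $q$ and $s\in Z$, almost
every $P\in\ft$ gives a solution with no collision at any real time.}

\appendix
\section{Appendix: Proof of Lemma 1}\label{appA}

Let $\fb$ be a Borel subalgebra with nilradical $\fn=[\fb,\fb]$, and let
$G_\fb$, $G_\fn$ be the corresponding subgroups. Recall that $\ip\fb\fn=0$.

\medskip\noindent{\em Step 1: if a holomorphic map $u$ takes values in
$\cO\cap\fb$ for an orbit $\cO$, then $\Omega(u)=0$.} This is well known (see
\cite[Section 3.3]{CG}), and the proof is short. Fix $x\in\cO\cap\fb$ and write
locally $u=\Ad_kx$. Near each point of a dense open set, $k$ stays in one Bruhat
cell. There $k=n\dot wb$, with $\dot w$ constant and with holomorphic maps $n$ to
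$G_\fn$ and $b$ to $G_\fb$. Then
\[
\ip x{k^{-1}dk}=\ip u{dn\,n^{-1}}+\ip x{b^{-1}db}.
\]
The first term is zero because $u\in\fb$. The second is closed because
$\ip x\cdot$ vanishes on $[\fb,\fb]$. By \eqref{id1},
$\Omega(u)=-d\ip x{k^{-1}dk}=0$.

\medskip\noindent{\em Step 2: reduction of the pencil to $\fb$.} A level set of
the invariant polynomials is a finite union of orbits. So for every $z$ there is
a dense Zariski open $Y_z\subset Y$ which $X+zX'$ maps into one orbit.

Fix a faithful representation of $G$. The characteristic polynomial of $X+zX'$
has coefficients in $\C[z]$ which do not depend on the point of $Y$. Choose a
smooth irreducible curve $C$ with a finite surjective map $z:C\to\C$ over which
this polynomial splits. Let $\mathbb F$ be the function field of $Y\times C$.

All eigenvalues of $X+zX'\in\g(\mathbb F)$ lie in $\mathbb F$. The smallest
algebraic subgroup whose Lie algebra contains this element is therefore the
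product of an $\mathbb F$-split torus and a commuting unipotent group of
dimension at most one. A split connected solvable group acting on a complete
variety with an $\mathbb F$-point has a fixed $\mathbb F$-point
\cite[Proposition 15.2]{Bo}. We apply this to $G/G_\fb$. The fixed point is a
rational map $Y\times C\dashrightarrow G/G_\fb$ which assigns to each point of
its domain a Borel subalgebra containing $X+zX'$.

Since $Y\times C$ is smooth and $G/G_\fb$ is projective, the domain $\mathcal U$
of this map has a complement of codimension at least two. In particular
$\mathcal U$ meets every slice $Y\times\{c\}$. Near any point of $\mathcal U$
there is a holomorphic map $k$ to $G$ such that
\[
u=\Ad_k^{-1}(X+zX')\in\fb .
\]

\medskip\noindent{\em Step 3: the orbit forms depend holomorphically on $z$.} Let
$d$ denote the differential along $Y$, and put $\eta=-d\ip u{k^{-1}dk}$. This is a
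locally defined $2$-form on $Y$ which depends holomorphically on $c\in C$. By
\eqref{id1} and Step 1, for {\em every} $c$ we have
\[
\eta=\Omega(X+z(c)X')\qquad\text{on }Y_{z(c)}\times\{c\},
\]
wherever $\eta$ is defined. These sets are dense in the slices, so the local
forms $\eta$ agree on overlaps. They define a holomorphic section over
$\mathcal U$ of the pullback of $\Lambda^2T^*Y$, and by Hartogs' theorem it
extends to $Y\times C$.

By the last formula, the form obtained on the slice $Y\times\{c\}$ depends only
on $z(c)$. We thus have a holomorphic $2$-form $\varphi(z)$ on $Y$ which equals
$\Omega(X+zX')$ on $Y_z$. It is continuous in $z$ and holomorphic away from the
branch points of $C\to\C$, so it is entire in $z$.

\medskip\noindent{\em Step 4: conclusion.} The pencil $X'+wX$ also satisfies the
hypothesis of the lemma. It gives an entire family $\psi(w)$, equal to
$\Omega(X'+wX)$ on a dense open subset of $Y$ for each $w$. By \eqref{Om},
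$\Omega$ is homogeneous of degree one. Hence $\varphi(z)=z\psi(1/z)$ for $z\ne0$.
So $\varphi$ grows at most linearly, and Liouville's theorem gives
\[
\varphi(z)=\varphi(0)+z\psi(0).
\]
At $z=1$ this is \eqref{id3}.

\section{Appendix: Proof of Lemma 2}\label{appB}

The set $\cO\cap\ft^\perp$ is invariant under the normalizer of $T$, and roots of
equal length are conjugate under the Weyl group. So it is enough to find one
suitable root of each length. If there is only one length, we call all roots
long.

The long root planes and $\ft$ span a semisimple subalgebra $\g'$. By Kostant's
theorem, $\cO$ meets $\g'\cap\ft^\perp$. An element of this intersection is not
zero, so it has a nonzero component in some long root plane.

Now suppose that there are short roots, and that $\cO\cap\ft^\perp$ is orthogonal
to $\g_\beta$ for every short root $\beta$. Then this set lies in
$\fl_\beta^\perp$. The group $\exp\fl_\beta$ preserves
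$\fl_\beta^\perp\subset\ft^\perp$, so it preserves $\cO\cap\ft^\perp$. Every long
root is a sum of two short ones, and therefore these groups generate $G$. It
follows that $\cO\subset\ft^\perp$. This is impossible, because $\cO$ contains a
nonzero element of $\ft$.

\end{document}
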